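\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{open}{Open Question}
\newcommand{\eps}{\varepsilon}

\title{The Fine-Grained Complexity of the Greedy Spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm of Alth\"ofer, Das, Dobkin, Joseph and Soares [DCG 1993] is the standard construction of sparse and light spanners. On a weighted graph with $n$ vertices and $m$ edges, it runs a shortest path computation for each edge. This takes $O(m(s+n\log n))$ time, where $s$ is the size of the output. In dense graphs the bound is $O(n^4)$ for stretch below $3$ and $O(n^{3+1/k})$ for stretch $2k-1$. Faster implementations are known for unweighted graphs and for doubling metrics, but to our knowledge not for general weighted graphs or general metrics.

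We compute the same spanner deterministically in $O\big(n\sqrt{m(s+n\log n)}+n^2\log n\big)$ time, for every stretch and arbitrary positive real weights. This is never more than $O(mn+n^2\log n)$, the cost of running Dijkstra's algorithm from every vertex. For stretch $2k-1$ it is $O(n^{5/2+1/(2k)})$, so the greedy spanner is computable in $O(n^{11/4})$ time whenever the stretch is at least $3$.

We also show that $3$ is the right threshold. For every fixed stretch strictly between $1$ and $3$, cubic time is necessary for combinatorial algorithms under the BMM hypothesis, and for all online algorithms under the OMv hypothesis. In sparse graphs our running time is optimal for every fixed stretch, up to subpolynomial factors, under the $k$-Cycle hypothesis.
\end{abstract}

\section{Introduction}

Spanners are a basic way to sparsify a graph while approximately keeping its distances. Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights. For a \emph{stretch} $t\ge1$, a \emph{$t$-spanner} is a subgraph $H$ with $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. The best-known construction is the \emph{greedy algorithm} of Alth\"ofer et al.~\cite{ADDJS93}. It starts with no edges, scans $E$ in nondecreasing order of weight, and adds $uv$ to $H$ exactly when $d_H(u,v)>t\cdot w(uv)$.

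The output, called the \emph{greedy $t$-spanner}, has no cycle with at most $t+1$ edges. For $t\ge 2k-1$ it therefore has $O(n^{1+1/k})$ edges, and its worst-case size is optimal whether or not Erd\H{o}s's girth conjecture holds~\cite{ADDJS93,survey}. Filtser and Solomon~\cite{FS20} proved that it is existentially optimal in total weight as well.

These guarantees come at a cost in running time. Write $s$ for the number of edges in the output, and let
\[
\sigma=s+n\log n .
\]
One call to Dijkstra's algorithm~\cite{FT87} per edge gives $O(m\sigma)$ time. For stretch $2k-1$ this is $O(mn^{1+1/k})$. For stretch below $3$ the output may be dense, and the bound becomes $O(n^4)$.

Prior work has obtained better running times in two ways. The first is to restrict the input. For geometric inputs, Farshi and Gudmundsson~\cite{FG05} cache previously computed distances, which works well in experiments but does not improve the worst case. Bose, Carmi, Farshi, Maheshwari and Smid~\cite{BCFMS10} achieve $O(n^2\log n)$ time in metrics of bounded doubling dimension, and Alewijnse et al.~\cite{ABBB15} achieve near-quadratic time with linear space in Euclidean space. For unweighted graphs, Roditty and Zwick~\cite{RZ11} achieve $O(kn^{2+1/k})$ time for stretch $2k-1$.

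The second way is to construct a different spanner. On weighted graphs, the algorithm of Roditty and Zwick compares hop counts instead of distances, and so does not return the greedy spanner. The constructions of Baswana and Sen~\cite{BS07} and of Elkin and Solomon~\cite{ES16} are much faster than the greedy algorithm, but they give up some of its guarantees on size, weight or stretch.

We are not aware of any polynomial improvement over $O(m\sigma)$ for the greedy spanner itself in general weighted graphs. Even for a general metric and an output of size $O(n)$, this leaves a running time of $O(n^3\log n)$.

\begin{open}\label{q:main}
Can the greedy spanner of a general weighted graph be computed polynomially faster than with one shortest path computation per edge? For which stretches can it be computed in truly subcubic time?
\end{open}

\paragraph{A Faster Exact Algorithm.}
Our main result answers the first part of Open Question~\ref{q:main} positively.

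\begin{theorem}\label{thm:main}
For every $t\ge1$, the greedy $t$-spanner of a graph with positive real weights can be computed deterministically in
\[
O\big(n\sqrt{m\sigma}+n^2\log n\big)
\]
time and $O(n^2)$ space. The constants do not depend on $t$, and $s$ need not be known in advance.
\end{theorem}

The first term is the geometric mean of the old running time $m\sigma$ and $n^2$. Substituting the known bounds on $s$ gives the following.

\begin{corollary}\label{cor:main}
On graphs with $m\ge n-1$ edges, the greedy $t$-spanner can be computed in
\begin{itemize}
\item $O(mn+n^2\log n)$ time for every $t\ge1$;
\item $O(\sqrt m\cdot n^{3/2+1/(2k)})=O(n^{5/2+1/(2k)})$ time if $t\ge 2k-1$, for any fixed integer $k\ge2$;
\item $O(n^{5/2}\sqrt{\log n})$ time if $t\ge 2\log_2 n$.
\end{itemize}
In particular, the greedy $t$-spanner of any weighted graph or metric on $n$ points can be computed in $O(n^{11/4})$ time for every $t\ge3$.
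\end{corollary}

The algorithm uses no fast matrix multiplication. It is also \emph{online}: if the edges arrive in sorted order, it decides on each edge before seeing the next.

\paragraph{Matching Lower Bounds.}
We next show that the cubic bound for $t<3$ cannot be improved by algorithms with either of these two properties. The hypotheses below are stated in Section~\ref{sec:lb}. As usual, ``combinatorial'' is an informal term for algorithms that avoid the techniques of fast matrix multiplication.

\begin{theorem}\label{thm:comb}
Fix a rational $t\in[1,3)$ and an integer $\ell\ge1$. Under the Combinatorial $(2\ell+1)$-Clique hypothesis, there is no $\eps>0$ for which a combinatorial algorithm computes the greedy $t$-spanner in $O(n^{2+1/\ell-\eps})$ time on graphs with $O(n^{1+1/\ell})$ edges.
\end{theorem}

Thus $O(mn)$ is optimal for combinatorial algorithms at each of the densities $m=n^{1+1/\ell}$. For $\ell=1$, the assumption is equivalent to the Boolean Matrix Multiplication (BMM) hypothesis~\cite{VW18}.

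\begin{theorem}\label{thm:omv}
Fix a rational $t\in(1,3)$. Under the OMv hypothesis, there is no $\eps>0$ for which an online algorithm, combinatorial or not, computes the greedy $t$-spanner in $O(n^{3-\eps})$ time.
\end{theorem}

When $m=O(n)$, our algorithm and the classical one both take $O(n^2\log n)$ time. This too has an explanation, and it applies to every stretch and to all algorithms.

\begin{theorem}\label{thm:sparse}
Fix a rational $t\ge1$. Under the $k$-Cycle hypothesis, there is no $\eps>0$ for which an algorithm computes the greedy $t$-spanner in $O(n^{2-\eps})$ time on graphs with $O(n)$ edges.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
\hline
Stretch & Edges & Known~\cite{ADDJS93} & Theorem~\ref{thm:main} & Conditional lower bound\\
\hline\hline
$1<t<3$ & $n^2$ & $n^4$ & $n^3$ & $n^{3-o(1)}$, combinatorial or online\\
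$1\le t<3$ & $m=n^{1+1/\ell}$ & $m^2$ & $mn$ & $(mn)^{1-o(1)}$, combinatorial\\
$t=3$ & $n^2$ & $n^{7/2}$ & $n^{11/4}$ & --\\
$t=2k-1$ & $n^2$ & $n^{3+1/k}$ & $n^{5/2+1/(2k)}$ & --\\
any fixed $t$ & $O(n)$ & $n^2\log n$ & $n^2\log n$ & $n^{2-o(1)}$\\
\hline
\end{tabular}
\caption{Time to compute the greedy $t$-spanner of a general weighted graph. Constant factors are omitted.}
\end{table}

Two questions remain open. For $t\ge3$ and dense inputs, we do not know whether the exponent $5/2+1/(2k)$ is optimal. For $1<t<3$, our lower bounds do not exclude a subcubic algorithm that is both offline and algebraic. Such an algorithm exists for All-Pairs Shortest Paths, by the recent result of Alman and Vassilevska Williams~\cite{AV26}.

\subsection{Overview of the Techniques}

The greedy algorithm makes $m$ exact distance queries in a graph that grows by edge insertions. We use the fact that these insertions are not arbitrary. When the scan has reached weight $w$, a distance that is at most $(t+1)w/2$ can never change again, because an edge that shortened it would be rejected. This is a consequence of the large weighted girth of the greedy spanner, a property studied by Elkin, Neiman and Solomon~\cite{ENS15}. We can therefore run a single Dijkstra search from each vertex during the entire scan. The search pauses at radius $(t+1)w/2$ and never undoes a step.

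A query asks about distances up to $tw$, which may exceed this radius. However, a path of length at most $tw$ whose edges have weight at most $w$ has a vertex within $(t+1)w/2$ of both ends. Looking for this vertex costs $O(n)$ time per query.

To go below $O(n)$, we cache rows of the distance matrix, as Farshi and Gudmundsson~\cite{FG05} do, but we use a different rule for recomputing them. A row is recomputed once its search has reached enough new vertices. A query then has to inspect only the vertices reached since the last recomputation. The searches reach at most $n^2$ vertices in total, which bounds the number of recomputations.

\subsection{Preliminaries}

Graphs are simple and, except in Section~\ref{sec:lb}, undirected. We work on a real RAM. Weights are only added, compared, and multiplied by $t$ or $(t+1)/2$.

Let $e_1,\dots,e_m$ be the edges in nondecreasing order of weight, and let $w_i=w(e_i)$. Ties may be broken in any prescribed way, and our algorithms return the greedy spanner for that order. Let $H_0$ be the graph on $V$ with no edges, and let $d_i$ denote distance in $H_i$. In \emph{step $i$}, with $e_i=uv$, we set
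\[
H_i=\begin{cases}H_{i-1}+e_i&\text{if } d_{i-1}(u,v)>t w_i,\\ H_{i-1}&\text{otherwise.}\end{cases}
\]
We say that $e_i$ is \emph{accepted} in the first case and \emph{rejected} in the second. The greedy $t$-spanner is $H_m$.

An \emph{online} algorithm is given $V$, $t$ and an upper bound on $m$. It receives $e_1,e_2,\dots$ one at a time, and must report whether $e_i$ is accepted before it receives $e_{i+1}$. In its running time, $m$ denotes the given upper bound.

We use Fibonacci heaps~\cite{FT87}. A heap with at most $N$ items supports delete-min in $O(\log N)$ amortized time, and insert, find-min and decrease-key in $O(1)$ amortized time. With them, Dijkstra's algorithm on $H_i$ takes $O(|E(H_i)|+n\log n)$ time.

\subsection{Organization}

Section~\ref{sec:cubic} shows how to maintain the paused searches and obtains the $O(mn+n^2\log n)$ bound. Section~\ref{sec:subcubic} proves Theorem~\ref{thm:main}. Section~\ref{sec:lb} proves the three lower bounds.

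\section{The Greedy Spanner in \texorpdfstring{$O(mn+n^2\log n)$}{O(mn + n\^{}2 log n)} Time}\label{sec:cubic}

We start with a simpler algorithm, whose components are reused in the next section.

\begin{proposition}\label{prop:cubic}
For every $t\ge1$, the greedy $t$-spanner can be computed in $O(mn+n^2\log n)$ time.
\end{proposition}

For each step $i$ and vertex $a$, define the radius and the ball
\[
r_i=\frac{t+1}{2}\,w_i,\qquad B_i(a)=\{b\in V: d_{i-1}(a,b)\le r_i\}.
\]
Radii never decrease and distances never increase, so $B_i(a)\subseteq B_{i+1}(a)$.

\subsection{Two Properties of the Balls}

The first lemma says that the radius is small enough for distances from the center to be final.

\begin{lemma}\label{lem:final}
If $b\in B_i(a)$, then $d_j(a,b)=d_{i-1}(a,b)$ for all $j\ge i-1$.
\end{lemma}

\begin{proof}
Suppose not, and let $j\ge i$ be the first step in which the distance decreases. Write $d=d_{j-1}$, so that $d(a,b)\le r_i\le r_j$. The edge $e_j$ is accepted, and a shortest $a$--$b$ path in $H_j$ uses it exactly once. Name its ends $x,y$ in the order in which this path visits them. Then
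\[
d(a,x)+w_j+d(y,b)<d(a,b).
\]
By the triangle inequality in $H_{j-1}$,
\[
d(x,y)\le d(x,a)+d(a,b)+d(b,y)<2d(a,b)-w_j\le 2r_j-w_j=tw_j .
\]
Hence $e_j$ is rejected, a contradiction.
\end{proof}

The second lemma says that the radius is large enough to answer the query of step $i$.

\begin{lemma}\label{lem:middle}
If $d_{i-1}(u,v)\le tw_i$, then there is a vertex $z\in B_i(u)\cap B_i(v)$ with
\[
d_{i-1}(u,z)+d_{i-1}(z,v)=d_{i-1}(u,v).
\]
\end{lemma}

\begin{proof}
Take a shortest $u$--$v$ path in $H_{i-1}$, and let $z$ be its last vertex in $B_i(u)$. The equality holds because $z$ lies on a shortest path. If $z=v$, then $z\in B_i(v)$. Otherwise the next vertex on the path is at distance more than $r_i$ from $u$. Every edge of $H_{i-1}$ has weight at most $w_i$, so $d_{i-1}(u,z)>r_i-w_i$. Therefore
\[
d_{i-1}(z,v)<tw_i-(r_i-w_i)=r_i .\qedhere
\]
\end{proof}

\subsection{Maintaining the Balls}

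We now maintain all the balls in the time of $n$ static shortest path computations on the final spanner. Let $H$ denote the current spanner.

Each ordered pair $(a,b)$ of vertices has a key $K[a,b]$ and is either \emph{settled} or \emph{unsettled}. Initially all pairs are unsettled, $K[a,a]=0$, and all other keys are $\infty$. The unsettled pairs are kept in a single Fibonacci heap. There are three operations.

\begin{itemize}
\item $\textsc{Relax}(a,x,y)$, for an edge $xy$ of $H$. If $(a,x)$ is settled and $(a,y)$ is unsettled, set
\[
K[a,y]\gets\min\{K[a,y],\,K[a,x]+w(xy)\}.
\]
\item $\textsc{Grow}(i)$, called at the start of step $i$. While the heap contains a key that is at most $r_i$, remove a pair $(a,x)$ of minimum key, mark it settled, and call $\textsc{Relax}(a,x,y)$ for every edge $xy$ of $H$.
\item $\textsc{Insert}(xy)$, called when $xy$ is accepted. Add $xy$ to $H$. For every $a\in V$, call $\textsc{Relax}(a,x,y)$ and $\textsc{Relax}(a,y,x)$.
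\end{itemize}

\begin{lemma}\label{lem:balls}
After $\textsc{Grow}(i)$, a pair $(a,b)$ is settled if and only if $b\in B_i(a)$. We have $K[a,b]\ge d_{i-1}(a,b)$ for all pairs, with equality for the settled ones. The total time of all operations is $O(n\sigma+m)$.
\end{lemma}

\begin{proof}
We show that the following invariants hold after each iteration of \textsc{Grow} and after each \textsc{Insert}.
\begin{enumerate}
\item Every finite key $K[a,b]$ is the length of an $a$--$b$ walk in $H$.
\item If $(a,b)$ is settled, then $K[a,b]=d_H(a,b)$.
\item If $xy$ is an edge of $H$, $(a,x)$ is settled and $(a,y)$ is unsettled, then $K[a,y]\le K[a,x]+w(xy)$.
\end{enumerate}
Invariant 1 is preserved by \textsc{Relax}, and edges are never removed. For Invariant 3, note that $\textsc{Relax}(a,x,y)$ is called at the later of two times: when $(a,x)$ is settled and when $xy$ is inserted. After that, $K[a,x]$ is fixed and $K[a,y]$ can only decrease.

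Before turning to Invariant 2, we record a consequence of the three invariants:
\begin{equation}\label{eq:min}
\text{if $(a,b)$ is unsettled, then the minimum key in the heap is at most $d_H(a,b)$.}
\end{equation}
This is trivial if $d_H(a,b)=\infty$. Otherwise, let $y$ be the first vertex on a shortest $a$--$b$ path for which $(a,y)$ is unsettled. If $y=a$, then $K[a,y]=0$. If not, let $x$ be the vertex before $y$. Invariants 2 and 3 give $K[a,y]\le d_H(a,x)+w(xy)\le d_H(a,b)$.

Now suppose that $\textsc{Grow}(i)$ removes $(a,b)$. By \eqref{eq:min} and Invariant 1, we have $K[a,b]=d_{i-1}(a,b)$. This value is at most $r_i$, so $b\in B_i(a)$. By Lemma~\ref{lem:final}, no later insertion changes the distance. This proves Invariant 2, and it shows that settled pairs lie in the balls. Conversely, when $\textsc{Grow}(i)$ ends, all keys in the heap exceed $r_i$. By \eqref{eq:min}, every unsettled pair then has distance more than $r_i$.

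It remains to bound the time. Each of the $n^2$ pairs is removed from the heap at most once, for a total of $O(n^2\log n)$. For each vertex $a$ and each accepted edge, \textsc{Relax} is called at most twice by \textsc{Insert} and at most twice by \textsc{Grow}. This costs $O(ns)$. Finally, each step makes one further find-min call, which costs $O(m)$ in total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Sort the edges. In step $i$, with $e_i=uv$, call $\textsc{Grow}(i)$ and compute
\[
\delta=\min_{z\in V}\big(K[u,z]+K[v,z]\big).
\]
If $\delta>tw_i$, call $\textsc{Insert}(e_i)$.

By Lemma~\ref{lem:balls}, $\delta\ge d_{i-1}(u,v)$. If $d_{i-1}(u,v)\le tw_i$, then the vertex $z$ from Lemma~\ref{lem:middle} shows that $\delta=d_{i-1}(u,v)$. Thus $\delta>tw_i$ if and only if $d_{i-1}(u,v)>tw_i$, and by induction every decision agrees with the greedy algorithm. Computing $\delta$ takes $O(n)$ time per step. The rest takes $O(m\log n+n\sigma)$ time, and $s\le m$.
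\end{proof}

\section{A Subcubic Algorithm for Stretch at Least Three}\label{sec:subcubic}

When the output is much sparser than the input, the algorithm above spends most of its time looking for $z$. We now restrict this search to vertices that entered one of the two balls recently.

\paragraph{The Algorithm.}
In addition to the data structure of Lemma~\ref{lem:balls}, each vertex $a$ stores an array $R_a$ indexed by $V$ and a list $L_a$. Initially all entries of $R_a$ are $\infty$ and $L_a$ is empty. To \emph{refresh} $a$ in step $i$, we run Dijkstra's algorithm from $a$ in $H_{i-1}$, set $R_a[b]=d_{i-1}(a,b)$ for all $b$, and empty $L_a$. A refresh does not touch the keys or the heap.

Define
\[
\sigma_i=|E(H_{i-1})|+\lceil n\log n\rceil,\qquad \beta_i=\Big\lceil n\sqrt{\sigma_i/m}\Big\rceil .
\]
Both sequences are nondecreasing, and they change only when an edge is accepted. After sorting the edges, we perform step $i$, with $e_i=uv$, as follows.

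\begin{enumerate}
\item Call $\textsc{Grow}(i)$. Each time it settles a pair $(a,b)$, append $b$ to $L_a$.
\item For each vertex $a$ whose list has just grown, refresh $a$ if $|L_a|\ge\beta_i$.
\item Compute
\[
\delta=\min\Big\{R_u[v],\;R_v[u],\;\min_{z\in L_u\cup L_v}\big(K[u,z]+K[v,z]\big)\Big\},
\]
where the minimum of an empty set is $\infty$.
\item If $\delta>tw_i$, call $\textsc{Insert}(e_i)$.
\end{enumerate}

The next lemma shows that the two cached entries account for every choice of $z$ that the algorithm skips.

\begin{lemma}\label{lem:query}
Suppose that the first $i-1$ decisions agree with the greedy algorithm. Then in step $i$ we have $\delta\le tw_i$ if and only if $d_{i-1}(u,v)\le tw_i$.
\end{lemma}

\begin{proof}
Every finite term in the definition of $\delta$ is the length of a $u$--$v$ walk in $H_{i-1}$. Hence $\delta\ge d_{i-1}(u,v)$, which proves one direction.

For the other, assume that $d_{i-1}(u,v)\le tw_i$, and take $z$ from Lemma~\ref{lem:middle}. By Lemma~\ref{lem:balls}, the pairs $(u,z)$ and $(v,z)$ are both settled, and
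\[
K[u,z]+K[v,z]=d_{i-1}(u,v).
\]
If $z\in L_u\cup L_v$, then this sum is one of the terms defining $\delta$, and we are done.

Otherwise, $u$ has been refreshed since $(u,z)$ was settled, and $v$ has been refreshed since $(v,z)$ was settled. Let $j\le i$ be the last step in which $u$ or $v$ was refreshed. By symmetry, assume that $u$ was refreshed in step $j$. Both pairs were settled by the end of $\textsc{Grow}(j)$, and the key of a settled pair never changes. Applying Lemma~\ref{lem:balls} to step $j$, we get
\[
R_u[v]=d_{j-1}(u,v)\le d_{j-1}(u,z)+d_{j-1}(v,z)=K[u,z]+K[v,z]=d_{i-1}(u,v).
\]
So $\delta\le tw_i$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemma~\ref{lem:query} by induction on $i$. The keys, the heap, the arrays and the lists use $O(n^2)$ space. We bound the time in three parts, using $\sigma_i=O(\sigma)$.

\emph{Refreshes.} A refresh in step $i$ takes $O(\sigma_i)$ time and removes at least $\beta_i$ entries from a list. Charge its cost equally to these entries. Each entry is charged
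\[
O(\sigma_i/\beta_i)=O\big(\sqrt{m\sigma_i}/n\big)=O\big(\sqrt{m\sigma}/n\big).
\]
An entry is created only when a pair is settled, so there are at most $n^2$ entries, and each is removed at most once. All refreshes together take $O(n\sqrt{m\sigma})$ time.

\emph{Queries.} When $\delta$ is computed in step $i$, every list has fewer than $\beta_i$ entries. For a list that grew in this step, this is enforced by item 2. For any other list, it follows by induction because the thresholds never decrease. The queries therefore take
\[
O\Big(\sum_{i=1}^m\beta_i\Big)=O\big(m+n\sqrt{m\sigma}\big)
\]
time.

\emph{Everything else.} Sorting, and recomputing $\beta_i$ by binary search after each accepted edge, take $O(m\log n)$ time. This is $O(n\sqrt{m\sigma})$, since $\sqrt m\le n$ and $\log n=O(\sqrt\sigma)$. By Lemma~\ref{lem:balls}, maintaining the balls takes $O(ns+n^2\log n+m)$ time. Finally, $s\le m$ and $s\le\sigma$ give $ns\le n\sqrt{m\sigma}$.

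Summing the three parts gives the stated bound. Step $i$ does not read any edge after $e_i$, so the algorithm is online.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first bound is Proposition~\ref{prop:cubic}. If $t\ge2k-1$, then $s=O(n^{1+1/k})$ with an absolute constant~\cite{ADDJS93}. For fixed $k$ this gives $\sigma=O(n^{1+1/k})$. If $t\ge2\log_2n$, we may take $k=\lfloor\log_2 n\rfloor$, which gives $\sigma=O(n\log n)$. Substitute these bounds in Theorem~\ref{thm:main}. A metric is treated as a complete weighted graph.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lb}

Both of our constructions rely on the fact that a bipartite graph has no cycle with fewer than four edges. For $t<3$, the greedy algorithm therefore accepts every edge of a bipartite graph with equal weights, however dense it is.

\subsection{Lower Bounds from Cycle and Clique Detection}

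\begin{hypothesis}[Combinatorial $k$-Clique]
For every $\eps>0$, no combinatorial algorithm decides in $O(N^{k-\eps})$ time whether an $N$-vertex graph contains a $k$-clique.
\end{hypothesis}

\begin{hypothesis}[$k$-Cycle~\cite{LVW18,AHRVW19}]
For every $\eps>0$ there is a constant $k\ge3$ such that no algorithm, even a randomized one, decides in $O(M^{2-\eps})$ time whether a directed graph with $M$ arcs contains a cycle of length $k$.
\end{hypothesis}

Call a directed graph \emph{$k$-layered} if its vertices are partitioned into sets $V_0,\dots,V_{k-1}$ and every arc goes from some $V_i$ to $V_{(i+1)\bmod k}$. One reduction from such graphs serves for both hypotheses.

\begin{lemma}\label{lem:gadget}
Fix a rational $t\ge1$ and an integer $k\ge3$. Given a $k$-layered directed graph $D$ with $N$ vertices and $M$ arcs, we can construct in $O(N+M)$ time a weighted graph $G$ with $O(N+M)$ vertices and edges such that $D$ has a $k$-cycle if and only if the greedy algorithm with stretch $t$ rejects some edge of $G$. If $t<3$, then $G$ has only $O(N)$ vertices.
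\end{lemma}

\begin{proof}
Let $c=1$ if $t<3$, and let $c=\lceil t\rceil$ otherwise. In both cases $4c-1>t$. Let $P=kc\lceil t\rceil$. We build $G$ in four stages.
\begin{enumerate}
\item Add a layer $V_k=\{v':v\in V_0\}$, and redirect every arc that enters $v\in V_0$ so that it enters $v'$. Forget the directions. The result is a simple bipartite graph with layers $V_0,\dots,V_k$.
\item Replace every edge by a path of $c$ edges of weight $1$.
\item For each $v\in V_0$, attach to $v$ a new path of $P$ edges of weight $1$, and call its far end $p_v$. Attach another such path to $v'$, and call its far end $q_v$.
\item For each $v\in V_0$, add a \emph{test edge} $p_vq_v$ of weight $W=(2P+kc)/t$.
\end{enumerate}
The size bounds hold because $c$ and $P$ are constants, and stage 2 adds no vertices when $t<3$.

Since $W>1$, the unit edges are scanned first. Every cycle of unit edges has at least $4c$ edges, and $4c-1>t$. So all unit edges are accepted.

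Consider the step in which $p_vq_v$ is scanned. It is rejected if and only if the current spanner contains a $p_v$--$q_v$ path of length at most $tW=2P+kc$. Any $p_v$--$q_v$ path traverses the two paths attached to $v$ and $v'$. If it uses another test edge, then it also traverses the two attached paths that end at that edge, and so has length more than $4P>2P+kc$. Hence $p_vq_v$ is rejected if and only if the graph from stage 1 has a $v$--$v'$ path with at most $k$ edges. Such a path must advance one layer with every edge. It therefore exists if and only if $D$ has a $k$-cycle through $v$. Every $k$-cycle of $D$ meets $V_0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Let $k=2\ell+1$, and let $F$ be an instance of $k$-Clique with $N$ vertices. We use the reduction from cliques to cycles of Lincoln, Vassilevska Williams and Williams~\cite{LVW18}, which we recall for completeness.

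Take all indices modulo $k$. The layer $V_i$ consists of all tuples $(x_i,\dots,x_{i+\ell-1})$ of vertices of $F$. Add an arc from $(x_i,\dots,x_{i+\ell-1})\in V_i$ to $(x_{i+1},\dots,x_{i+\ell})\in V_{i+1}$ whenever $x_i,\dots,x_{i+\ell}$ are pairwise adjacent in $F$. Consecutive tuples on a $k$-cycle agree on their common indices. So $k$-cycles correspond to sequences $x_0,\dots,x_{k-1}$ in which every $\ell+1$ cyclically consecutive terms are pairwise adjacent. Since $k=2\ell+1$, any two indices lie in such a window. Thus the $k$-layered graph has a $k$-cycle if and only if $F$ has a $k$-clique.

This graph has $\Theta(N^\ell)$ vertices and $O(N^{\ell+1})$ arcs. Since $t<3$, Lemma~\ref{lem:gadget} turns it into a graph with $n=\Theta(N^\ell)$ vertices and $O(n^{1+1/\ell})$ edges. A combinatorial algorithm with running time $O(n^{2+1/\ell-\eps})$ would then solve $k$-Clique in $O(N^{k-\eps\ell}+N^{\ell+1})$ time, contradicting the hypothesis.
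\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Suppose that there is an $O(n^{2-\eps})$-time algorithm, where we may assume $\eps<1$. Fix any $k\ge3$, and consider a directed graph with $M$ arcs and no isolated vertices. As in color-coding~\cite{AYZ95}, assign each vertex to one of $k$ layers uniformly at random, and keep only the arcs that go from one layer to the next, cyclically. No new cycle appears, and a given $k$-cycle survives with probability at least $k^{-k}$.

Apply Lemma~\ref{lem:gadget}, and add isolated vertices if needed so that the resulting graph has $\Theta(M)$ vertices. It has $O(M)$ edges. Running the assumed algorithm and repeating a constant number of times detects a $k$-cycle with constant probability in $O(M^{2-\eps})$ time. This works for every $k$ with the same $\eps$, contradicting the hypothesis.
\end{proof}

\subsection{A Lower Bound for Online Algorithms}

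In the Online Matrix--Vector problem (OMv), an algorithm receives an $N\times N$ Boolean matrix $A$, and then Boolean vectors $v_1,\dots,v_N$. It must output the Boolean product $Av_j$ before it receives $v_{j+1}$.

\begin{hypothesis}[OMv~\cite{HKNS15}]
For every $\eps>0$, no algorithm solves OMv in $O(N^{3-\eps})$ total time with error probability at most $1/3$.
\end{hypothesis}

\begin{proof}[Proof of Theorem~\ref{thm:omv}]
Let $\lambda=\min\{1,t-1\}$. Since $1<t<3$, we have $0<\lambda\le1$ and
\begin{equation}\label{eq:lambda}
1+\lambda\le t<1+2\lambda .
\end{equation}
The graph has row vertices $a_1,\dots,a_N$, column vertices $b_1,\dots,b_N$, and query vertices $x_1,\dots,x_N$. It will have at most $3N^2$ edges, which we present to the online algorithm in the following order.

First, for every entry $A[p,q]=1$, present a \emph{light} edge $a_pb_q$ of weight $\lambda$. These edges form a bipartite graph and $t<3$, so all of them are accepted.

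Then, on receiving $v_j$, present two groups of \emph{heavy} edges of weight $1$:
\begin{enumerate}
\item the edge $x_jb_q$, for every $q$ with $v_j[q]=1$;
\item the edge $x_ja_p$, for every $p$.
\end{enumerate}
The weights are presented in nondecreasing order. We claim that $x_ja_p$ is rejected if and only if $(Av_j)[p]=1$.

Consider a path from $x_j$ to a row or column vertex. No two query vertices are adjacent, and the heavy edges are exactly the edges at query vertices. So the path starts with a heavy edge, and it uses two more for each query vertex in its interior. If it uses three or more, then its length is at least $3>t$. If it uses only one, then by \eqref{eq:lambda} its length is at most $t$ exactly when it has at most one light edge. Consequently, a heavy edge $x_jy$ is rejected if and only if $y$ has a light edge to a vertex $y'$ such that $x_jy'$ has already been accepted.

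While the first group is presented, $x_j$ is adjacent only to column vertices. No light edge joins two column vertices, so the whole group is accepted. In the second group, the light edges at $a_p$ lead to the vertices $b_q$ with $A[p,q]=1$. Hence $x_ja_p$ is rejected if and only if some $q$ has $A[p,q]=v_j[q]=1$. This proves the claim.

The decisions on the second group give $Av_j$ before $v_{j+1}$ is needed. The graph has $3N$ vertices, so an online algorithm with running time $O(n^{3-\eps})$ would solve OMv in $O(N^{3-\eps}+N^2)$ time, contradicting the hypothesis.
\end{proof}

\end{document}
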